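\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{tikz}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\DeclareMathOperator{\rank}{rank}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}

\begin{document}
\title[Fibrations on the double plane of six lines]{A short proof of the classification of Jacobian elliptic fibrations on the double plane of six lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Kloosterman's classification of the fiber configurations of Jacobian elliptic fibrations on a double plane branched along six general lines. The sixteen classes correspond to partitions of small integers, and a single pencil of conics supplies the curves needed to realize all of them.
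\end{abstract}
\maketitle

\section{Introduction}
Let $L_1,\dots,L_6$ be lines in the complex projective plane, no three through a point. Let $X$ be the $K3$ surface obtained by resolving the double cover branched along them. We assume throughout that the N\'eron-Severi group $NS(X)$ has rank $16$. Kloosterman \cite{Kl} showed that the Jacobian elliptic fibrations on $X$ fall into sixteen classes. In this article we give a short proof of his result, which consists of the following two theorems.

\begin{Thm}\label{thminf}
A Jacobian elliptic fibration on $X$ of positive Mordell-Weil rank belongs to one of the classes
\[\begin{array}{clc}
\mbox{Class}&\mbox{Singular fibers}&\mbox{Mordell-Weil rank}\\ \hline
1.1& I_{10}+I_2+aII+bI_1&4\\
1.2& I_8+I_4+aII+bI_1&4\\
1.3& 2I_6+aII+bI_1&4\\
1.4& IV^*+I_4+aII+bI_1&5
\end{array}\]
where $2a+b=12$. Each class occurs on $X$ for some $a$ and $b$.
\end{Thm}

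\begin{Thm}\label{thmfin}
A Jacobian elliptic fibration $\pi$ on $X$ with finite Mordell-Weil group belongs to one of the classes below, and each class occurs on $X$. Here $iii$, $i_2$, $ii$, $i_1$ are the numbers of fibers of type $III$, $I_2$, $II$, $I_1$, and the second column lists all other singular fibers.
\[\begin{array}{c|l|c|c|c}
\mbox{Class}&\mbox{Fibers}&MW(\pi)&iii+i_2&3iii+2i_2+2ii+i_1\\ \hline
2.1&II^*&0&6&14\\
2.2&III^*&\Z/2\Z&7&15\\
2.3&III^*+I_0^*&0&3&9\\
2.4&I_6^*&0&4&12\\
2.5&I_4^*&\Z/2\Z&6&14\\
2.6&I_4^*+I_0^*&0&2&8\\
2.7&I_2^*&(\Z/2\Z)^2&8&16\\
2.8&I_2^*+I_0^*&\Z/2\Z&4&10\\
2.9&2I_2^*&0&2&8\\
2.10&I_2^*+2I_0^*&0&0&4\\
2.11&2I_0^*&(\Z/2\Z)^2&6&12\\
2.12&3I_0^*&\Z/2\Z&2&6
\end{array}\]
\end{Thm}

\begin{Rem}
In the preprint version of \cite{Kl} the last entry of the rows 2.8 and 2.10 is printed as $8$. The values $10$ and $4$ are forced by the Euler number of $X$.
\end{Rem}

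The idea of following the covering involution along the components of a fiber is due to Oguiso \cite{Og}, and was applied to $X$ in \cite{Kl}. Lemma~\ref{curves} and the list of types in Proposition~\ref{fibers} go back to these two papers; we prove both here. The proof of Theorem~\ref{thmfin} in \cite{Kl} then treats the fiber types one at a time, in eight cases with further subcases. Comparin and Garbagnati \cite{CG} extended the classification to other double planes, and realized each fibration with finite Mordell-Weil group by its own pencil of plane curves. Garbagnati and Salgado \cite[Section 2]{GS} produce such lists from discriminants and a count of the fixed curves. We use that count, and our division into two cases and our bound on the Mordell-Weil group are also found there. Finer results have been obtained by lattice theory, using the classifications of Nikulin and Shimada \cite{CM} or machine computation \cite{FV}. Utsumi \cite{Ut} found equations for all sixteen classes, in several cases by building a new fiber from the curves of a known fibration, a standard device that we use as well.

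Our proof saves work in two places. First, the intersection number of a fiber with the fixed locus separates the reducible fibers into two families that cannot occur together. After this the count of fixed curves alone gives both lists, with one superfluous entry. No discriminants, heights or tables of torsion groups are needed. Second, for existence we study only one pencil of plane curves. It has class 2.12, and its fibers contain twelve disjoint rational curves, which we view as the edges of a graph on the six fixed curves. A fiber for each of the other fifteen classes can be read off from this graph.

Section~\ref{sdef} states the general facts on elliptic $K3$ surfaces that we quote. Sections~\ref{scur} and~\ref{sfib} describe the smooth rational curves and the reducible fibers on $X$. Section~\ref{sone} treats the classes 1.1--1.4, and Section~\ref{stwo} treats the classes 2.1--2.12 and completes the proof of both theorems.

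\section{Definitions and notation}\label{sdef}
A \emph{Jacobian elliptic fibration} is a morphism $\pi:X\to\Ps^1$ whose general fiber is a smooth curve of genus one, together with a section $Z$. We identify sections with their images. They form the Mordell-Weil group $MW(\pi)$, with zero element $Z$. An irreducible curve is \emph{vertical} if it lies in a fiber, and \emph{horizontal} otherwise.

We use Kodaira's classification of singular fibers (see \cite{Mi}). The irreducible ones have type $I_1$ or $II$. All components of a reducible fiber are smooth rational curves, and such curves on $X$ have self-intersection $-2$. The types $I_2$ and $III$ have two components, which meet in two points and in one point respectively. In the remaining types any two distinct components have intersection number $0$ or $1$. The dual graph is an $n$-gon for $I_n$, a triangle for $IV$, and the tree $\tilde D_{n+4}$, $\tilde E_6$, $\tilde E_7$, $\tilde E_8$ for $I_n^*$, $IV^*$, $III^*$, $II^*$ respectively.

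Let $m(F)$ be the number of components of a singular fiber $F$. Its Euler number $e(F)$ equals $m(F)$ for type $I_n$ and $m(F)+1$ otherwise. The Shioda-Tate formula \cite{Sh} and $e(X)=24$ give
\begin{equation}\label{sums}
\rank MW(\pi)+\sum_F\bigl(m(F)-1\bigr)=14,\qquad \sum_F e(F)=24.
\end{equation}

\begin{Lem}\label{pencil}
Let $D$ be an effective nef divisor on $X$ with $D^2=0$, and let $Z$ be an irreducible curve with $D\cdot Z=1$. Then $|D|$ is the pencil of fibers of an elliptic fibration with section $Z$.
\end{Lem}
\begin{proof}
On a $K3$ surface a nonzero nef class of square zero is a positive multiple of the class of a smooth genus one curve, and such a curve moves in a complete pencil without base points (\cite[\S 3]{PS}, \cite[Chapter 2, Proposition 3.10]{Hu}). The multiple is $1$ because $D\cdot Z=1$.
\end{proof}

The conditions on $D$ hold whenever $D$ consists of smooth rational curves with the intersections and multiplicities of a Kodaira fiber, since $D$ then has degree zero on each of its components.

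\section{Rational curves on $X$}\label{scur}
Let $\tilde\Ps$ be the blow-up of $\Ps^2$ at the fifteen points $P_{ij}=L_i\cap L_j$. The strict transforms of the $L_i$ are disjoint, and $X$ is the double cover of $\tilde\Ps$ branched along them. Let $\sigma$ be the covering involution. Its fixed locus is
\[B=\ell_1+\dots+\ell_6,\]
where $\ell_i$ lies over the strict transform of $L_i$. Let $\ell_{ij}=\ell_{ji}$ be the preimage of the exceptional curve over $P_{ij}$. The $\ell_{ij}$ are pairwise disjoint smooth rational curves. Each $\ell_{ij}$ \emph{joins} $\ell_i$ and $\ell_j$, by which we mean that it meets both once, transversally, and meets no other $\ell_k$.

\begin{Def}
The curves $\ell_1,\dots,\ell_6$ are \emph{special}. All other smooth rational curves on $X$ are \emph{ordinary}.
\end{Def}

\begin{Lem}\label{curves}
Let $C$ and $C'$ be smooth rational curves on $X$.
\begin{enumerate}
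\item[(a)] We have $\sigma(C)=C$.
\item[(b)] If $C$ is ordinary, then it meets $B$ in exactly two points, transversally.
\item[(c)] If $C\cdot C'=1$, then exactly one of $C$ and $C'$ is special.
\end{enumerate}
\end{Lem}
\begin{proof}
The pull-back of $NS(\tilde\Ps)$ has rank $16$, so $\sigma$ acts trivially on $NS(X)\otimes\Q$. Hence $\sigma(C)\cdot C=C^2<0$, which gives (a).

At a point of $B$ the differential of $\sigma$ has eigenvalues $1$ and $-1$, and $B$ is tangent to the first eigenline. If $C$ is ordinary, then $\sigma|_C$ is a nontrivial involution of $\Ps^1$. It has two fixed points, and at both $C$ is tangent to the second eigenline. This gives (b).

In (c) the unique common point of $C$ and $C'$ is fixed, by (a). Two ordinary curves would be tangent there, and two special curves do not meet.
\end{proof}

\section{Possible reducible fibers}\label{sfib}
\begin{Def}
The \emph{weight} $w(F)$ of a fiber $F$ is the number of special curves contained in it.
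\end{Def}

A fiber of positive weight is reducible, because $\ell_i^2=-2$.

\begin{Prop}\label{fibers}
A reducible fiber $F$ of an elliptic fibration on $X$ is one of the following.
\[\begin{array}{c|cc|cccc}
\mbox{Type}&I_{2w}&IV^*&I_2,\ III&I_{2w-2}^*&III^*&II^*\\ \hline
\mbox{Weight}&w\geq1&4&0&w\geq1&3&4\\
F\cdot B&0&0&4&4&4&4
\end{array}\]
If the weight is positive, then of any two components that meet, exactly one is special.
\end{Prop}
\begin{proof}
Suppose that $F$ has two components. Either both are ordinary, or exactly one is special. In the second case they meet transversally by Lemma~\ref{curves}(b), so the type is $I_2$.

If $F$ has more components, then special and ordinary components alternate in the dual graph, by Lemma~\ref{curves}(c). So a polygon has $2w$ vertices, $w$ of them special. In a tree, every vertex with at least three neighbors is special by Lemma~\ref{curves}(b), and this determines which of the other vertices are special. For $I_n^*$ the central chain of $n+1$ curves begins and ends with a special curve, so $n=2w-2$.

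Finally, $C\cdot B=2$ for ordinary $C$ and $C\cdot B=-2$ for special $C$. Thus $\frac12F\cdot B$ is the total multiplicity of the ordinary components minus that of the special ones. This difference is $0$ for $I_{2w}$ and $2$ for weight zero. For the trees it is
\[\begin{array}{ll@{\qquad}ll}
I_{2w-2}^*:&(4+2(w-1))-2w=2,& IV^*:&(2+2+2)-(3+1+1+1)=0,\\
III^*:&(1+3+3+1+2)-(2+4+2)=2,& II^*:&(1+3+5+4+3)-(2+4+6+2)=2.
\end{array}\]
This gives the last row.
\end{proof}

\section{Possible configurations I: ordinary zero section}\label{sone}
Let $\pi$ be a Jacobian elliptic fibration on $X$ with zero section $Z$. Since $\sigma$ fixes the class of a fiber, it permutes the fibers. It also preserves $Z$, so it acts on the base as it acts on $Z$. Hence the action on the base is trivial if and only if $Z$ is special.

\begin{Prop}\label{ord}
If $Z$ is ordinary, then $\pi$ belongs to one of the classes 1.1--1.4. Each of these classes occurs.
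\end{Prop}
\begin{proof}
Exactly two fibers $F_1$, $F_2$ are invariant, namely those through the two points of $Z\cap B$. They contain all fixed points of $\sigma$. Therefore $F_i\cdot B=0$, both weights are positive, and
\[w(F_1)+w(F_2)=6.\]
By Proposition~\ref{fibers} the partition $5+1$ gives $I_{10}+I_2$, the partition $4+2$ gives $I_8+I_4$ or $IV^*+I_4$, and $3+3$ gives $2I_6$. All other fibers are irreducible by Lemma~\ref{curves}(a). The Mordell-Weil rank and the equality $2a+b=12$ follow from \eqref{sums}.

For existence, take the special curves indexed by one of the cycles
\[(6,1,4,3,2),\qquad(6,1,2,3),\qquad(6,1,2),\]
together with the curves $\ell_{ij}$ joining cyclically consecutive ones. Their sum $D$ has type $I_{10}$, $I_8$, $I_6$ respectively. The divisor
\[D=3\ell_1+2(\ell_{12}+\ell_{14}+\ell_{16})+\ell_2+\ell_4+\ell_6\]
has type $IV^*$. In all four cases $D\cdot\ell_{56}=1$. By Lemma~\ref{pencil}, $D$ is a fiber of a fibration with ordinary section $\ell_{56}$, and its type determines the class.
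\end{proof}

\section{Possible configurations II: special zero section}\label{stwo}
\subsection{The list}
\begin{Prop}\label{spec}
Suppose that $Z$ is special, and let $t+2$ be the number of horizontal special curves. Then $t\in\{0,1,2\}$, we have $MW(\pi)\cong(\Z/2\Z)^t$, and $\pi$ belongs to one of the classes 2.1--2.12.
\end{Prop}
\begin{proof}
On the generic fiber $E$ the map $\sigma$ is an involution fixing the origin, so it is multiplication by $-1$. The horizontal part of $B$ is therefore the closure of $E[2]$. Hence $F\cdot B=4$ for every fiber $F$, and the degrees of the horizontal special curves over the base are $(1,3)$, $(1,1,2)$ or $(1,1,1,1)$. Every section is invariant by Lemma~\ref{curves}(a), so it lies in $E[2]$. This gives $MW(\pi)\cong(\Z/2\Z)^t$ with $t=0,1,2$ respectively.

The other $4-t$ special curves are vertical. So the positive weights form a partition of $4-t$:
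\[\begin{array}{ll}
t=0:&4,\quad 3+1,\quad 2+2,\quad 2+1+1,\quad 1+1+1+1;\\
t=1:&3,\quad 2+1,\quad 1+1+1;\\
t=2:&2,\quad 1+1.
\end{array}\]
By Proposition~\ref{fibers} a part $w$ stands for a fiber $I_{2w-2}^*$, except that a part $3$ may also be $III^*$ and a part $4$ may also be $II^*$. All other singular fibers have type $III$, $I_2$, $II$ or $I_1$. This leaves thirteen possibilities. Four fibers $I_0^*$ would contribute $16$ to the first sum in \eqref{sums}, which is impossible. The other twelve are the rows in Theorem~\ref{thmfin}, and \eqref{sums} gives the last two columns.
\end{proof}

\subsection{A pencil of conics}
\begin{Lem}\label{graph}
Class 2.12 occurs. Moreover, there are ordinary curves $\ell_{16}'$, joining $\ell_1$ and $\ell_6$, and $\ell_{26}'$, joining $\ell_2$ and $\ell_6$, such that the twelve curves
\[\ell_{ij}\quad(i\mbox{ odd},\ j\mbox{ even}),\qquad \ell_{26},\qquad \ell_{16}',\qquad \ell_{26}'\]
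are pairwise disjoint.
\end{Lem}
\begin{proof}
Each of $L_1,L_3,L_5$ contains exactly two of the points $P_{13},P_{15},P_{35},P_{24}$, so no three of these points are collinear. The conics through them define a pencil without base points on $\tilde\Ps$. Let $D$ be the pull-back to $X$ of a general member. Then $D\cdot\ell_i$ is $2$ minus the number of the four points on $L_i$, that is,
\[D\cdot\ell_1=D\cdot\ell_3=D\cdot\ell_5=0,\qquad D\cdot\ell_2=D\cdot\ell_4=1,\qquad D\cdot\ell_6=2.\]
By Lemma~\ref{pencil} the pencil pulls back to an elliptic fibration with special section $\ell_2$. A conic containing two of $L_1,L_3,L_5$ misses $P_{24}$. So $\ell_1,\ell_3,\ell_5$ lie in three different fibers, and the class is 2.12.

The curve $\ell_{ij}$ is vertical unless $P_{ij}$ is one of the four points. Hence the fiber of type $I_0^*$ containing $\ell_1$ is
\[2\ell_1+\ell_{12}+\ell_{14}+\ell_{16}+\ell_{16}'\]
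for one further ordinary curve $\ell_{16}'$. The curve $\ell_{46}$ meets no vertical special curve. By Proposition~\ref{fibers} its fiber has weight zero, so it is
\[\ell_{46}+\ell_{26}'\]
for an ordinary curve $\ell_{26}'$. This curve meets $\ell_{46}$, so it is not one of the $\ell_{ij}$. Intersecting these two fibers with $\ell_2$ and $\ell_6$ shows that the new curves join the stated special curves. All twelve curves are vertical. Among the other vertical curves, $\ell_{16}'$ meets only $\ell_1$, and $\ell_{26}'$ meets only $\ell_{46}$. This proves disjointness.
\end{proof}

We regard the twelve curves as the edges of a graph $\Gamma$ whose vertices are the special curves (Figure~\ref{fig}). The divisors and the section used in Proposition~\ref{ord} also consist of vertices and edges of $\Gamma$.

\begin{figure}[ht]
\begin{tikzpicture}[v/.style={circle,draw,fill=white,inner sep=2pt}]
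\node[v] (n3) at (0,1.8) {$3$};
\node[v] (n5) at (2.4,1.8) {$5$};
\node[v] (n1) at (4.8,1.8) {$1$};
\node[v] (n4) at (0,0) {$4$};
\node[v] (n2) at (2.4,0) {$2$};
\node[v] (n6) at (4.8,0) {$6$};
\draw (n3)--(n4) (n3)--(n2) (n3)--(n6) (n5)--(n4) (n5)--(n2) (n5)--(n6) (n1)--(n4) (n1)--(n2);
\draw (n1) to[bend left=15] (n6);
\draw (n1) to[bend right=15] (n6);
\draw (n2)--(n6);
\draw (n2) to[bend right=22] (n6);
\end{tikzpicture}
\caption{The graph $\Gamma$. Distinct edges are disjoint curves on $X$.}\label{fig}
\end{figure}

\subsection{The remaining classes}
\begin{Prop}\label{exist}
Each of the classes 2.1--2.11 occurs.
\end{Prop}
\begin{proof}
Each row below gives a path in $\Gamma$ and some \emph{legs}, that is, edges with exactly one end on the path. We write $i$, $ij$, $ij'$ for $\ell_i$, $\ell_{ij}$, $\ell_{ij}'$.
\[\begin{array}{c|l|l|c|l|l}
\mbox{Class}&\mbox{Path}&\mbox{Legs}&\mbox{Type}&\mbox{Outer ends}&\mbox{Other vertices}\\ \hline
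2.1&1,2,3,4&26,\ 45&II^*&\underline5,6&\\
2.2&2,3,4&12,\ 36,\ 45&III^*&1,\underline5,6&\\
2.3&2,3,4&26,\ 36,\ 45&III^*&\underline5,6&1\\
2.4&1,4,3,2&16,\ 16',\ 25,\ 26&I_6^*&\underline5,6&\\
2.5&2,3,4&12,\ 26,\ 14,\ 45&I_4^*&1,\underline5,6&\\
2.6&1,2,3&16,\ 16',\ 34,\ 36&I_4^*&\underline4,6&5\\
2.7&1,2&14,\ 16,\ 23,\ 25&I_2^*&3,\underline4,5,6&\\
2.8&1,2&14,\ 16,\ 25,\ 26&I_2^*&\underline4,5,6&3\\
2.9&1,2&16,\ 16',\ 25,\ 26&I_2^*&\underline5,6&3,4\\
2.10&1,2&14,\ 16,\ 26,\ 26'&I_2^*&\underline4,6&3,5\\
2.11&2&12,\ 23,\ 25,\ 26&I_0^*&1,3,\underline5,6&4
\end{array}\]
Since distinct edges are disjoint, the vertices and edges of the path, together with the legs, form a Kodaira configuration of the stated type. Let $D$ be their sum with the Kodaira multiplicities. In row 2.10, for example,
\[D=\ell_{14}+\ell_{16}+2(\ell_1+\ell_{12}+\ell_2)+\ell_{26}+\ell_{26}'.\]
The underlined special curve meets only one leg, and that leg has multiplicity one. By Lemma~\ref{pencil}, $D$ is a fiber of a fibration with this curve as a section, so Proposition~\ref{spec} applies.

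The horizontal special curves are exactly the outer ends of the legs. The special curves in the last column lie in fibers other than $D$. If there are none, then $D$ is the only fiber of positive weight. If there is one, it lies in a fiber of type $I_0^*$. This identifies the class in all rows except 2.9 and 2.10.

In row 2.9 the edge $\ell_{34}$ is disjoint from $D$, hence vertical. So $\ell_3$ and $\ell_4$ lie in the same fiber, which has type $I_2^*$. In row 2.10 the edges $\ell_{34}$ and $\ell_{45}$ are disjoint from $D$, hence vertical. Both meet the section $\ell_4$, so they lie in different fibers. Thus $\ell_3$ and $\ell_5$ lie in two fibers of type $I_0^*$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thminf} and~\ref{thmfin}]
By Propositions~\ref{ord} and~\ref{spec}, the group $MW(\pi)$ has positive rank if $Z$ is ordinary and is finite if $Z$ is special, and in each case $\pi$ is on the corresponding list. All classes occur by Proposition~\ref{ord}, Lemma~\ref{graph} and Proposition~\ref{exist}.
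\end{proof}

\end{document}
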